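\documentclass{amsart}

\usepackage{amssymb, amsmath, a4}
\usepackage{enumitem}

\newtheorem{De}{Definition}
\newtheorem{Th}[De]{Theorem}
\newtheorem{Pro}[De]{Proposition}
\newtheorem{Le}[De]{Lemma}
\newtheorem{Co}[De]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}[De]{Example}

\def\1{^{-1}}
\def\id{{\sf id}}
\def\ev{{\sf ev}}
\def\pr{{\sf pr}}
\def\im{{\sf Im}}
\def\ker{{\sf Ker}}
\def\cat{{\sf cat}}
\def\G{{\mathtt G}}
\def\C{{\mathtt C}}
\def\M{{\mathtt M}}
\def\N{{\mathtt N}}
\def\HH{{\mathtt H}}
\def\Z{{\mathcal Z}}
\def\z{{\sf z}}
\def\ZZ{{\mathbb Z}}
\def\Gau{{\sf Gau}}
\def\Aut{{\sf Aut}}
\def\End{{\sf End}}
\def\q{/\!/}
\def\ep{\varepsilon}
\def\xto#1{\xrightarrow{#1}}

\begin{document}

\title{The centre of a $\cat^n$-group and the Gottlieb group of a CW-complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a centre for every $\cat^n$-group and prove that it models the identity component of the space of self-maps of the classifying space. This confirms an expectation of Pirashvili, who proved the corresponding result for crossed modules over free groups. We also extend her exact sequence for the Gottlieb group to all connected CW-complexes. There is one obstruction for each Postnikov invariant and a last one in a $\lim^1$ group. A realisation theorem shows that none of them can be omitted.
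\end{abstract}

\maketitle

\section{Introduction}

This paper carries Pirashvili's description \cite{P} of the Gottlieb group of a homotopy $2$-type, and the algebraic centre on which it rests, over to higher homotopy types.

Let $X$ be a connected pointed CW-complex and put $\pi_m=\pi_m(X)$. Following \cite{P}, we write $\Z X$ for the identity component of $Map(X,X)$ and call it the \emph{centre} of $X$. The \emph{Gottlieb group} $G(X)$ is the image of the homomorphism $\ev_*:\pi_1(\Z X,\id)\to\pi_1$ given by evaluation at the base point. It lies in the \emph{Whitehead centre} $P(X)$, the group of central elements of $\pi_1$ acting trivially on every $\pi_m$. For aspherical $X$, the map $\ev_*$ is an isomorphism onto the centre of $\pi_1$. These facts are due to Gottlieb \cite{G1}.

Pirashvili associated a braided crossed module $\Z_*(\G_*)$ to each crossed module $\G_*=(\G_2\to\G_1)$. For $X=B\G_*$ with $\G_1$ free, she obtained an equivalence $B\Z_*(\G_*)\simeq\Z X$ and an exact sequence
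\begin{equation}\label{old}
0\to G(X)\to P(X)\xto{g}\HH^2(\pi_1,\pi_2).
\end{equation}
She also predicted that her centre extends to Loday's $\cat^n$-groups, which model connected $(n+1)$-types \cite{L}, and that the extension is related to $\Z X$.

Our first result confirms this for all $n$, with no freeness assumption. For every $\cat^n$-group $\G$ we define a $\cat^n$-group $\Z(\G)$ and a morphism $\z:\Z(\G)\to\G$ such that
\[B\Z(\G)\simeq\Z(B\G)\]
and $B\z$ is the evaluation map (Theorem \ref{centre}). The definition uses no resolution of $\G$. It gives a finite object when $\G$ is finite, and for $n=1$ it gives Pirashvili's centre up to isomorphism. Her braiding extends too, as a $\cat^{n+1}$-group which models the classifying space of the monoid $\Z(B\G)$. Her quotient by the centre extends after $\G$ is replaced by a weakly equivalent $\cat^n$-group, and Example \ref{nogo} shows why a replacement is needed for $n=2$.

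Secondly, we extend (\ref{old}) to every connected CW-complex. Let $X_m$ be the $m$-th Postnikov section and put $F_m=P(X)\cap G(X_m)$, so that $F_1=P(X)$. Theorem \ref{main} provides exact sequences
\begin{gather*}
0\to F_m\to F_{m-1}\xto{g_m}\HH^m(X_{m-1},\pi_m)/I_m,\qquad m\geq 2,\\
0\to G(X)\to\bigcap_m F_m\xto{g_\infty}{\lim}^1J_m,
\end{gather*}
with explicit groups $I_m$ and $J_m$. One has $I_2=0$ and $g_2=\pm g$, so (\ref{old}) is the first of these sequences and holds for all crossed modules.

Finally, we show that this description cannot be shortened. For any group $\pi$, any chain $A_2\supseteq A_3\supseteq\cdots$ of central subgroups and any subgroup $A_\infty\subseteq\bigcap A_m$, there is a space with fundamental group $\pi$ such that
\[G(X_m)=A_m\quad(m\geq2),\qquad G(X)=A_\infty\]
(Theorem \ref{real}). In particular, the Gottlieb groups of the Postnikov sections do not determine $G(X)$.

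Let us indicate what comes from earlier work. Pirashvili's centre has analogues for crossed modules of Lie algebras \cite{P2} and of associative algebras \cite{KLQR}, but we know of no previous extension to $\cat^n$-groups. For a simplicial group $\Gamma$, the loop space of $\Z(B\Gamma)$ is the gauge group of the universal bundle. This goes back to Gottlieb \cite{G3}. Szymik \cite{Sz} identified this group with the homotopy coherent centre of $\Gamma$ and gave a cosimplicial obstruction theory for it. We lift the gauge group, with its additional structure, to $\cat^n$-groups. The tool is the d\'ecalage, whose use in this subject is due to Bullejos, Cegarra and Duskin \cite{BCD} and to Porter \cite{Po}.

The obstructions $g_m$ for finite $m$ are obtained by a classical method, compare \cite{G2,Y,GG}, which we apply with local coefficients. Ganea \cite{Ga} gave a space with $G(X)\ne P(X)$. Varadarajan \cite{V} realised any single central subgroup as a Gottlieb group, and Theorem \ref{real} contains his result. Oprea and Strom \cite{OS} realised finitely generated abelian groups as Gottlieb groups of closed manifolds. Our spaces are in general infinite complexes.

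Section \ref{prelim} fixes notation. Section \ref{alg} contains the algebraic constructions, and the three theorems are stated and proved in Section \ref{top}.

\section{Preliminaries on $\cat^n$-groups and simplicial groups}\label{prelim}

We use \cite{GJ} for simplicial homotopy theory. Throughout $n\geq1$. The sign $\simeq$ denotes weak homotopy equivalence, and mapping spaces are considered up to such equivalence.

\subsection{$\cat^n$-groups}\label{catn}
For ${\bf p}=(p_1,\dots,p_n)$ let $\Delta^{\bf p}$ be the representable $n$-simplicial set. The internal hom of $n$-simplicial sets is $[E,Y]_{\bf p}=Hom(\Delta^{\bf p}\times E,Y)$. Homotopy groups and weak equivalences are defined by means of the diagonal $dY$. Recall that levelwise weak equivalences are weak equivalences.

An \emph{$n$-fold groupoid} is an $n$-simplicial set which becomes the nerve of a groupoid whenever all indices but one are fixed. We identify $\cat^n$-groups with their multinerves, so that a \emph{$\cat^n$-group} $\G$ is an $n$-simplicial group which is an $n$-fold groupoid. Its classifying space $B\G$ is that of $d\G$. Thus $\pi_i(\G)=\pi_{i+1}(B\G)$, an indexing which differs by one from that of \cite{P}. One has $\pi_i(\G)=0$ for $i>n$, and every connected $(n+1)$-type is of the form $B\G$ \cite{L,BCD}.

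A \emph{crossed module} $Z\to C$ of $n$-simplicial groups is an $n$-simplicial object in crossed modules. The nerve of the associated groupoid is an $(n+1)$-simplicial group $C\q Z$, which is a $\cat^{n+1}$-group if $Z$ and $C$ are $\cat^n$-groups. As a space it is the homotopy quotient of $C$ by $Z$. Hence it is invariant under morphisms which are weak equivalences on both $Z$ and $C$. If $Z\to C$ is injective, then $C\q Z\to C/Z$ is a weak equivalence.

Let $\Pi_i$ be the functor which takes the nerve of the fundamental groupoid in the $i$-th direction. It preserves finite products. It replaces a simplicial group with Moore complex $N_*$ by the quotient with Moore complex $N_1/\partial N_2\to N_0$. A simplicial group is a nerve iff $N_j=1$ for $j\geq2$, and this property passes to quotients. Therefore
\[\Pi=\Pi_n\cdots\Pi_1\]
takes $n$-simplicial groups to $\cat^n$-groups and crossed modules to crossed modules. The natural surjection $C\to\Pi C$ is an isomorphism if $C$ is a $\cat^n$-group.

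\subsection{D\'ecalage and codiagonal}\label{dec}
Restriction along the ordinal sum sends a simplicial set $K$ to the $n$-simplicial set $DK=D_nK$ with
\[(DK)_{\bf p}=K_{p_1+\dots+p_n+n-1}.\]
The functor $D$ preserves limits and colimits. Its right adjoint $T=T_n$ is the \emph{codiagonal}. Both functors take groups to groups, and for a group $Y$ the counit $\ep:DTY\to Y$ is a homomorphism. For $n=1$ both functors are the identity.

Let $n\geq2$, fix $p_2,\dots,p_n$ and put $r=p_2+\dots+p_n+n-2$. The resulting row $K_{\bullet+1+r}$ of $D_nK$ has an augmentation to $K_r$ with an extra degeneracy. It is therefore equivalent to the discrete set $K_r=(D_{n-1}K)_{p_2,\dots,p_n}$. By iteration one obtains a natural weak equivalence $dDK\to K$.

\begin{Le}\label{DT}
There is a natural weak equivalence $dY\to TY$, which is a homomorphism if $Y$ is a group. The counit $\ep:DTY\to Y$ is a weak equivalence.
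\end{Le}

\begin{proof}
For bisimplicial sets the weak equivalence $dY\to TY$ is the theorem of Cegarra and Remedios \cite{CR}; see also \cite[Theorem 1]{St}. The general case follows by induction, since $T_n$ is obtained by applying $T_2$ in the first two directions and then $T_{n-1}$. A natural transformation between product-preserving functors respects group structures.

It follows that $TD$ is naturally weakly equivalent to the identity, so it preserves homotopy colimits. The unit $K\to TDK$ is a weak equivalence for $K=\Delta^m$, as both sides are contractible, and hence for all $K$. By the triangle identity $T\ep$ is a weak equivalence, and so is $\ep$.
\end{proof}

\subsection{The gauge group}\label{gauge}
Let $\Gamma$ be a simplicial group. The total space $W=W\Gamma$ of the universal bundle, with $W_k=\Gamma_k\times\dots\times\Gamma_0$, is a contractible simplicial group which contains $\Gamma$ as a subgroup acting by left translations \cite{R}. The quotient $K=\Gamma\backslash W$ is a Kan complex modelling $B\Gamma$.

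The \emph{gauge group} $\Gau$ is the simplicial group of maps $f:W\to\Gamma$ satisfying $f(\gamma w)=\gamma f(w)\gamma\1$, with pointwise multiplication. Let $\End$ be the simplicial monoid of $\Gamma$-maps $W\to W$. Its $m$-simplices are the $\Gamma$-endomorphisms of $\Delta^m\times W$ over $\Delta^m$, and we usually omit the first coordinate from formulae. Let $\Aut\subset\End$ be the group of invertible simplices. The homomorphism
\[f\mapsto\phi_f,\qquad\phi_f(w)=f(w)\1w,\]
identifies $\Gau$ with the normal subgroup of $\Aut$ acting trivially on $K$.

\section{The centre of a $\cat^n$-group}\label{alg}

In this section $\G$ is a $\cat^n$-group, $\Gamma=T\G$, and the notation of Section \ref{gauge} refers to this $\Gamma$. We define the centre, construct two crossed modules having it as their source, and compare the case $n=1$ with \cite{P}.

\subsection{Definition}
The group $D\Gamma$ acts on $DW$ by translation, and on $\G$ by conjugation through $\ep:D\Gamma\to\G$.

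\begin{De}
The \emph{centre} $\Z(\G)\subset[DW,\G]$ is the $n$-simplicial group of equivariant maps. Thus $\Z(\G)_{\bf p}$ consists of the maps $h:\Delta^{\bf p}\times DW\to\G$ such that
\[h(u,\gamma w)=\ep(\gamma)\,h(u,w)\,\ep(\gamma)\1,\qquad\gamma\in D\Gamma,\]
with pointwise multiplication. The morphism $\z:\Z(\G)\to\G$ is evaluation at $1\in DW$.
\end{De}

\begin{Le}
$\Z(\G)$ is a $\cat^n$-group. It is levelwise finite if $\G$ is.
\end{Le}

\begin{proof}
Nerves of groupoids are closed under limits, and $\Z(\G)$ is the equaliser of two maps $[DW,\G]\rightrightarrows[D\Gamma\times DW,\G]$. So it suffices to show that $[E,\G]$ is an $n$-fold groupoid for every $E$, and we may take $E=\Delta^{\bf r}$. Fix all indices but one, say the first, and let a prime denote omission of the first index. The resulting row of $[E,\G]$ is $Map(\Delta^{r_1},Y)$, where
\[Y_m=Hom(\Delta^{{\bf p}'}\times\Delta^{{\bf r}'},\G_{m,\bullet}).\]
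Here $Y$ is a limit of rows of $\G$, hence the nerve of a groupoid. Then $Map(\Delta^{r_1},Y)$ is the nerve of a groupoid of functors.

A map into an $n$-fold groupoid is determined by its component in degree $(1,\dots,1)$. If $\G$ is finite, this shows first that each $\Gamma_m=Hom(D\Delta^m,\G)$ is finite, and then that each $\Z(\G)_{\bf p}$ is finite.
\end{proof}

\begin{Pro}\label{TZ}
There is an isomorphism of simplicial groups $T\Z(\G)\cong\Gau$, under which $T\z$ is the map $f\mapsto f(1)$.
\end{Pro}

\begin{proof}
An $m$-simplex of $T\Z(\G)$ is a map $D\Delta^m\to\Z(\G)$, that is, an equivariant map
\[h:D(\Delta^m\times W)=D\Delta^m\times DW\to\G.\]
Let $f:\Delta^m\times W\to\Gamma$ be the adjoint of $h$. Equivariance of $h$ is the equality of two maps $D(\Gamma\times\Delta^m\times W)\to\G$. Since $\ep$ is adjoint to $\id_\Gamma$, their adjoints send $(\gamma,u,w)$ to $f(u,\gamma w)$ and to $\gamma f(u,w)\gamma\1$. Thus $h$ is equivariant iff $f\in\Gau_m$. This bijection respects simplicial operators, products and evaluation at $1$.
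\end{proof}

\subsection{Two crossed modules}
Let $\Aut_\circ\subset\Aut$ consist of the simplices whose vertices all lie in $\Gau$. Let $\Aut_\bullet\subset\Aut$ consist of the automorphisms preserving $\Gamma\subset W$. Both subgroups contain $\Gau$. The formula $\rho(\phi)=\phi(1)\1$ defines a homomorphism $\rho:\Aut_\bullet\to\Gamma$ with $\rho(\phi_f)=f(1)$.

Strict automorphisms of a non-minimal Kan complex need not model its self-equivalences. The group structure of $W$ removes this difficulty.

\begin{Le}\label{rigid}
The group $\Aut_\circ$ is contractible, and $\rho$ is a trivial fibration.
\end{Le}

\begin{proof}
Put $E=\Delta^m\times W$, and write $E|L$ for the preimage of $L\subset\Delta^m\times K$. We claim that every $\Gamma$-automorphism $\phi$ of $E|L$ over $\Delta^m$ extends to one of $E$ when
\[L=\partial\Delta^m\times K\qquad\text{or}\qquad L=(\partial\Delta^m\times K)\cup(\Delta^m\times *).\]
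The second case shows that $\rho$ is a trivial fibration. The first shows that $\Aut\to *$ is a trivial fibration, a property inherited by the full subcomplex on any non-empty set of vertices.

Let $L^k$ be the union of $L$ and the $k$-skeleton. Suppose that $\phi$ has been extended to $E'=E|L^{k-1}$, which contains all simplices of degree less than $k$. Call two simplices $(u,w)$ and $(u',w')$ of $E_k$ \emph{parallel} if $u=u'$ and they have the same faces. Since $W$ is a contractible Kan complex, every compatible family of faces lying over the faces of $u$ has a filler over $u$. Hence $\phi$ induces a $\Gamma_k$-equivariant permutation $c\mapsto\phi(c)$ of the set of parallel classes.

The classes are the sets $\{u\}\times Nw$, where $N\subset W_k$ is the intersection of the kernels of all face maps ($N=W_0$ if $k=0$). So every class has stabiliser $S=\Gamma_k\cap N$ and is isomorphic to the free $S$-set $N$.

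A class with $u\in\partial\Delta^m$ is contained in $E'$. Any other class meets $E'$ in at most one $S$-orbit. Indeed, a member lying in $E'$ projects in $\Delta^m\times K$ either to a degenerate simplex or to $(\id_{[m]},*)$. These two cases cannot occur for the same $u$, and degenerate simplices with equal faces are equal. So all such members lie in one $\Gamma_k$-orbit, and hence in one $S$-orbit.

It follows that the bijection $\phi:c\cap E'\to\phi(c)\cap E'$ extends to an $S$-bijection $c\to\phi(c)$. Choose one for a single class $c$ in each $\Gamma_k$-orbit and extend equivariantly. We obtain an equivariant permutation of $E_k$ over $\Delta^m_k$ which agrees with $\phi$ on $E'_k$ and is compatible with faces. Now $E|L^k$ is obtained from $E'$ by attaching a free cell $\Gamma\times\Delta^k$ for each orbit in $E_k\setminus E'_k$. Therefore this permutation and its inverse define mutually inverse automorphisms of $E|L^k$. Induction on $k$ proves the claim.
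\end{proof}

\begin{Le}\label{trunc}
Let $1\to Z\to C\to D_nH\to1$ be an exact sequence of $n$-simplicial groups, where $Z$ is a $\cat^n$-group and $H$ is a simplicial group. Then $\pi_i(C)\to\pi_i(\Pi C)$ is an isomorphism for $i\leq n$.
\end{Le}

\begin{proof}
This is clear for $n=1$. Let $n\geq2$ and consider rows in the first direction. Those of $D_nH$ are homotopically discrete and those of $Z$ are nerves. So the rows of $C$ are $1$-types, and $C\to\Pi_1C$ is a weak equivalence. The Moore complex functor is exact and the rows of $D_nH$ have $\pi_2=0$. Hence
\[1\to Z\to\Pi_1C\to\Pi_1D_nH\to1\]
is still exact.

By Section \ref{dec}, the fundamental groupoid of the row $H_{\bullet+1+r}$ is the equivalence relation defined by $d_0:H_{r+1}\to H_r$. Thus $(\Pi_1D_nH)_{p,\bullet}=D_{n-1}H^{[p]}$, where $H^{[p]}$ is the $(p+1)$-fold fibre power of $d_0:H_{1+\bullet}\to H$. The induction hypothesis therefore applies to each $(\Pi_1C)_{p,\bullet}$.

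Let $R$ be the kernel of $\Pi_1C\to\Pi C$. Since $(\Pi C)_{p,\bullet}$ has no homotopy above degree $n-1$, we find that $\pi_j(R_{p,\bullet})=0$ for $j\leq n-1$. Moreover, $H^{[0]}$ is homotopically discrete, so $(\Pi_1C)_{0,\bullet}$ has no homotopy above degree $n-1$ either. Hence $R_{0,\bullet}$ is contractible. In Quillen's spectral sequence \cite{Q}
\[E^2_{pj}=\pi_p\big([k]\mapsto\pi_j(R_{k,\bullet})\big)\Longrightarrow\pi_{p+j}(R),\]
all terms with $p+j\leq n$ thus vanish. So $\pi_i(R)=0$ for $i\leq n$, and the lemma follows.
\end{proof}

\begin{Pro}\label{two}
\begin{enumerate}[leftmargin=*]
\item[i)] There is a crossed module of $\cat^n$-groups $\Z(\G)\to\C$ with $\C$ contractible.
\item[ii)] The morphism $\z$ factors as a crossed module of $\cat^n$-groups $\Z(\G)\to\widetilde\G$ followed by a weak equivalence $\widetilde\G\to\G$.
\item[iii)] The diagonals of $\C\q\Z(\G)$ and $\widetilde\G\q\Z(\G)$ are weakly equivalent, as simplicial groups, to $\Aut_\circ/\Gau$ and $\Aut_\bullet/\Gau$ respectively.
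\end{enumerate}
\end{Pro}

\begin{proof}
Write $Z=\Z(\G)$, let $A$ be $\Aut_\circ$ or $\Aut_\bullet$, and put $H=A/\Gau$. The action of $DA$ on $DW$ commutes with that of $D\Gamma$. Hence $DA$ acts on the group $Z$ by $({}^ah)(w)=h(a\1w)$.

By Proposition \ref{TZ}, the counit of $Z$ is a homomorphism $\ep:D\Gau\to Z$, given by $(\ep f)(w)=\ep(f(w))$. It is $DA$-equivariant, because $a\phi_fa\1=\phi_{f\circ a\1}$. Furthermore, $f\in D\Gau$ acts on $Z$ as conjugation by $\ep f$, because
\[h(\phi_f\1w)=h(f(w)w)=\ep(f(w))\,h(w)\,\ep(f(w))\1.\]
So the pairs $(\ep f\1,f)$ form a normal subgroup of $Z\rtimes DA$. The quotient $C_A$ fits in an exact sequence
\[1\to Z\to C_A\to DH\to1.\]
This receives a map from $1\to D\Gau\to DA\to DH\to1$. By Lemma \ref{DT} and the five lemma, $DA\to C_A$ is a weak equivalence.

For $A=\Aut_\circ$, Lemma \ref{rigid} shows that $C_A$ is contractible. For $A=\Aut_\bullet$ we have $\z({}^ah)=\ep(\rho a)\z(h)\ep(\rho a)\1$. Therefore $(h,a)\mapsto\z(h)\ep(\rho a)$ defines a homomorphism $C_A\to\G$ extending $\z$. Its composite with $DA\to C_A$ is $\ep\circ D\rho$, so it is a weak equivalence.

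In both cases $\pi_i(C_A)=0$ for $i>n$, and so $C_A\to\Pi C_A$ is a weak equivalence by Lemma \ref{trunc}. Applying $\Pi$ to the normal inclusion $Z\subset C_A$ gives a crossed module $Z\to\Pi C_A$. We define $\C$ and $\widetilde\G$ to be $\Pi C_A$ in the two cases. In the second case $C_A\to\G$ factors through $\Pi C_A$, as $\Pi\G=\G$. This proves i) and ii). Part iii) follows from the weak equivalences
\[\Pi C_A\q Z\leftarrow C_A\q Z\to DH\qquad\text{and}\qquad dDH\to H.\qedhere\]
\end{proof}

\subsection{Comparison with Pirashvili's centre}
Let $\partial:\M\to\N$ be a crossed module. The corresponding $\cat^1$-group $\G$ has $\N$ as its group of objects and $\M\rtimes\N$ as its group of arrows. The arrow $(a,x)$ goes from $x$ to $\partial(a)x$, and we call $a$ its \emph{label}.

The centre defined in \cite[Section 3.1]{P} is a crossed module $\delta:\M\to{\bf Z}_1$. Here ${\bf Z}_1$ consists of the pairs $(x,\xi)$, with $x\in\N$ and $\xi:\N\to\M$, such that
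\begin{equation}\label{ze}
\partial\xi(t)=[x,t],\qquad\xi(st)=\xi(s)\,{}^s\xi(t),\qquad\xi(\partial a)={}^xa\,a\1.
\end{equation}
The product is $(x,\xi)(y,\eta)=(xy,{}^x\eta\cdot\xi)$, the pair $(x,\xi)$ acts on $\M$ through $x$, and $\delta(c)=(\partial c,\,t\mapsto c\,{}^tc\1)$. The braiding is $\{(x,\xi),(y,\eta)\}=\xi(y)$.

\begin{Pro}
For $n=1$ the crossed module of $\Z(\G)$ is isomorphic to $\delta:\M\to{\bf Z}_1$, and $\C$ is the indiscrete groupoid on ${\bf Z}_1$. If $\Phi,\Psi\in{\bf Z}_1$ and $v$ is the arrow $1\to\Psi$ of $\C$, then $1_\Phi\cdot({}^v1_\Phi)\1$ has label $\{\Phi,\Psi\}$.
\end{Pro}

\begin{proof}
The fundamental groupoid $\Pi W$ is the indiscrete groupoid on $\N$. Objects of $\Z(\G)$ are equivariant functors $\Phi:\Pi W\to\G$. Put $x=\Phi(1)$, so that $\Phi(t)=txt\1$. Such a functor is determined by the labels $\xi(t)$ of the arrows $\Phi(t\to1)$. The first identity of (\ref{ze}) says that these arrows have the right targets.

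Equivariance is an equality of functors on $\G\times\Pi W$, so it may be checked in each variable separately. Equivariance under the objects $s$ of $\G$ says that $\Phi(st\to s)$ has label ${}^s\xi(t)$. This is the second identity. Given that, equivariance under arrows need only be tested for $(a,1)$ acting on the object $1$. It says that
\[\Phi(1\to\partial a)=(a,1)(1,x)(a,1)\1=(a\,{}^xa\1,x),\]
which is the third identity. So the objects are the elements of ${\bf Z}_1$. The pointwise product has labels
\[\xi(t)\,{}^{txt\1}\eta(t)={}^{[x,t]txt\1}\eta(t)\,\xi(t)={}^x\eta(t)\,\xi(t),\]
as required.

An arrow $1\to\Phi$ of $\Z(\G)$ is a natural transformation whose component at $t$ has label ${}^tc$, where $c\in\M$ and $\partial c=x$. Naturality reads $\xi(t)\,{}^tc=c$, that is, $\Phi=\delta(c)$. Conjugation by $(y,\eta)$ replaces $c$ by ${}^yc$. This proves the first assertion.

Next, $\C=\Pi\Aut_\circ$ is indiscrete by Lemma \ref{rigid}. Let $\Phi=(x,\xi)$ and $\Psi=(y,\eta)$. Since $\phi_\Psi\1(1)=y$, the component of ${}^v1_\Phi$ at $1$ is $\Phi(1\to y)=(\xi(y)\1,x)$. Finally, $(1,x)(\xi(y)\1,x)\1=(\xi(y),1)$.
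\end{proof}

Thus the crossed module $\Z(\G)\to\C$ is an extension of the braiding to all $n$.

\section{Application in topology}\label{top}

\subsection{The Whitehead centre and the main theorems}
Let $\Z_\bullet X\subset\Z X$ be the submonoid of maps preserving the base point.

\begin{Th}\label{centre}
Let $\G$ be any $\cat^n$-group and let $X=B\G$.
\begin{enumerate}[leftmargin=*]
\item[i)] There is an equivalence $B\Z(\G)\simeq\Z X$ under which $B\z$ corresponds to $\ev$. In particular,
\[G(X)=\im\big(\z_*:\pi_0(\Z(\G))\to\pi_0(\G)\big).\]
\item[ii)] The classifying spaces of the $\cat^{n+1}$-groups $\C\q\Z(\G)$ and $\widetilde\G\q\Z(\G)$ are equivalent to those of the monoids $\Z X$ and $\Z_\bullet X$ respectively.
\end{enumerate}
\end{Th}

The next statement requires some notation. Let $Y$ be connected and let $M$ be a $\pi_1(Y)$-module. A class $\alpha\in\pi_1(\Z Y)$ is represented by a map $\hat\alpha:S^1\times Y\to Y$ which is the identity on $*\times Y$. Let $\pr:S^1\times Y\to Y$ be the projection. If $\ev_*\alpha$ acts trivially on $M$, then $\hat\alpha^*M=\pr^*M$ as local systems. For $k\in\HH^{m+1}(Y,M)$ we then define $\iota_\alpha k\in\HH^m(Y,M)$ by
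\[\hat\alpha^*k=\pr^*k+\sigma\times\iota_\alpha k,\]
where $\sigma$ generates $\HH^1(S^1,\ZZ)$. The pinch map of $S^1$ shows that $\iota_\alpha k$ is additive in $\alpha$.

Now let $X$ be a connected pointed CW-complex. Take its Postnikov tower $\{X_m\}$ to be a tower of fibrations, with invariants $k_m\in\HH^{m+1}(X_{m-1},\pi_m)$. Since $Map(X_m,X_m)\to Map(X,X_m)$ is a weak equivalence, there are homomorphisms
\[\pi_1(\Z X)\to\pi_1(\Z X_m)\to\pi_1(\Z X_{m-1})\]
compatible with $\ev_*$. In particular $G(X)\subseteq G(X_m)\subseteq G(X_{m-1})$. Put
\begin{gather*}
F_m=P(X)\cap G(X_m),\qquad J_m=\ker\big(\ev_*:\pi_1(\Z X_m)\to\pi_1\big),\\
I_m=\{\iota_\alpha k_m\mid\alpha\in J_{m-1}\}\subseteq\HH^m(X_{m-1},\pi_m).
\end{gather*}
Gottlieb's theorem on aspherical spaces gives $F_1=P(X)$ and $J_1=0$.

\begin{Th}\label{main}
For every connected pointed CW-complex $X$ there are exact sequences of abelian groups
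\begin{gather*}
0\to F_m\to F_{m-1}\xto{g_m}\HH^m(X_{m-1},\pi_m)/I_m,\qquad m\geq 2,\\
0\to G(X)\to\bigcap_m F_m\xto{g_\infty}{\lim}^1J_m,
\end{gather*}
where $g_m(\ev_*\alpha)=\iota_\alpha k_m+I_m$. If $\pi_i=0$ for $i>m$, or if $\dim X\leq m$, then $G(X)=F_m$.
\end{Th}

The last theorem says that the obstructions after $g_2$ can have arbitrary kernels.

\begin{Th}\label{real}
Let $Y$ be a connected $2$-type with fundamental group $\pi$. Let
\[G(Y)=A_2\supseteq A_3\supseteq\cdots\qquad\text{and}\qquad A_\infty\subseteq\bigcap_mA_m\]
be any subgroups. Then there is a connected CW-complex $X$ with fundamental group $\pi$ such that $P(X)=P(Y)$, $G(X_m)=A_m$ for all $m\geq2$, and $G(X)=A_\infty$.
\end{Th}

Every central subgroup $A_2$ of every group $\pi$ can occur here. Indeed, the $2$-type with $\pi_2=\ZZ[\pi/A_2]$ and $k_2=0$ has $G(Y)=P(Y)=A_2$ by Theorem \ref{main}. Taking $Y=S^1$ gives spaces with $P(X)=\ZZ$ and $G(X)=0$, although $\HH^m(\pi_1,\pi_m)=0$ for all $m\geq2$. So these group cohomology groups cannot replace the targets in Theorem \ref{main}.

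\subsection{Relation to mapping spaces}

\begin{proof}[Proof of Theorem \ref{centre}]
By Lemma \ref{DT}, the Kan complex $K=\Gamma\backslash W$ is a model of $X$. We use the bundle map argument of \cite{G3}.

i) The simplicial set $\End$ is contractible, because $W$ is a contractible Kan complex and $\Delta^m\times W$ is obtained from $\partial\Delta^m\times W$ by attaching free $\Gamma$-cells. The group $\Gau$ acts freely on it by
\[(f\cdot\phi)(w)=f(w)\phi(w)=\phi(\phi_f\1w).\]
Two simplices lie in the same orbit iff they induce the same simplex of $Map(K,K)$. The image of $\End$ in $Map(K,K)$ is connected, and it contains $\Z K$ by homotopy invariance of pull-backs of principal bundles. Thus $\End\to\Z K$ is a universal principal $\Gau$-bundle.

Evaluation at $1$ maps this bundle to $W\to K$. It covers $\ev$ and is equivariant with respect to $f\mapsto f(1)$. Hence $B\Gau\simeq\Z K$ over $K$. Proposition \ref{TZ} and Lemma \ref{DT} now give i).

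ii) The inclusion $\Aut_\circ\subset\End$ is a map of contractible free $\Gau$-spaces. So $\Aut_\circ/\Gau\to\Z K$ is a weak equivalence of simplicial monoids.

Let $\End_\bullet\subset\End$ consist of the maps preserving $\Gamma$, so that $\End_\bullet/\Gau=\Z_\bullet K$. Attaching free cells as above shows that evaluation at $1$ is a trivial fibration $\End_\bullet\to\Gamma$. By Lemma \ref{rigid}, the inclusion $\Aut_\bullet\subset\End_\bullet$ is a weak equivalence, and hence so is $\Aut_\bullet/\Gau\to\Z_\bullet K$. It remains to apply part iii) of Proposition \ref{two}.
\end{proof}

For $n=1$, Pirashvili forms the quotient by the centre without changing $\G$. For $n=2$ this is impossible in the following sense, whichever model of the centre one uses.

\begin{Ex}\label{nogo}
Let $\G$ be the abelian $\cat^2$-group whose normalised bicomplex has $\ZZ$ in bidegrees $(0,0)$, $(1,0)$, $(1,1)$, is zero elsewhere and has zero differentials. Then $X=K(\ZZ,1)\times K(\ZZ,2)\times K(\ZZ,3)$. We claim that no crossed module of $\cat^2$-groups $Z\to\G$ both models $\ev$ and satisfies $B(\G\q Z)\simeq B\Z_\bullet X$.

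Suppose there is one. As $X$ is a group, $\ev$ has a section, so $Z\to\G$ is onto on homotopy groups. Since the differentials of $\G$ vanish, $Z\to\G$ is itself onto. Its kernel $N$ is abelian, and $\G\q Z$ is weakly equivalent to the abelian group $1\q N$. Hence all Samelson products in $\Z_\bullet X$ vanish.

On the other hand, take the reduced free abelian group on $S^i$ as $K(\ZZ,i)$. For $s,t\in S^1$ consider the automorphisms
\[(a,b,c)\mapsto(a,b+s\wedge a,c)\qquad\text{and}\qquad(a,b,c)\mapsto(a,b,c+t\wedge b)\]
of $X$. Their commutator is $(a,b,c)\mapsto(a,b,c\pm t\wedge s\wedge a)$. It represents a generator of $\pi_2(\Z_\bullet X)\cong\HH^1(X,\ZZ)$, a contradiction.
\end{Ex}

\subsection{Proof of Theorem \ref{main}}
We use the following classification \cite{Ro}. Two fibrations over the same base with fibre $K(M,m)$, $m\geq2$, are fibre homotopy equivalent iff some isomorphism of their local systems carries one twisted Postnikov invariant to the other.

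\begin{Le}\label{lift}
Let $U\to Y$ be a fibration with connected base and let $\alpha\in\pi_1(\Z Y)$.
\begin{enumerate}[leftmargin=*]
\item[i)] The map $\hat\alpha$ is covered by a map $S^1\times U\to U$ extending $\id_U$ iff $\hat\alpha^*U$ and $\pr^*U$ are fibre homotopy equivalent.
\item[ii)] Suppose that the fibre is $K(M,m)$ with $m\geq2$, that $k$ is the Postnikov invariant, and that $\ev_*\alpha$ acts trivially on $M$. Then the conditions in i) hold iff $\iota_\alpha k=0$.
\end{enumerate}
\end{Le}

\begin{proof}
i) Such a map is the same as a fibrewise map $\pr^*U\to\hat\alpha^*U$ which is the identity over $*\times Y$. This is an equivalence because the base is connected. Conversely, a fibre homotopy equivalence restricts over $*\times Y$ to a self-equivalence $h$ of $U$. After composing it with $1\times h\1$, where $h\1$ is a fibre homotopy inverse, we can deform it fibrewise to be the identity there.

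ii) The two fibrations are equivalent iff $\pr^*k+\sigma\times\iota_\alpha k=\pr^*\lambda_*k$ for some automorphism $\lambda$ of the module $M$. This equation forces $\iota_\alpha k=0$. For the converse take $\lambda=\id$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x\in F_{m-1}$. The classes $\alpha\in\pi_1(\Z X_{m-1})$ with $\ev_*\alpha=x$ form a coset of $J_{m-1}$. So $g_m$ is a well-defined homomorphism, and $g_m(x)=0$ iff $\iota_\alpha k_m=0$ for one of these classes. By Lemma \ref{lift}, this holds iff one of them lifts to $\pi_1(\Z X_m)$, that is, iff $x\in G(X_m)$. This gives the first sequence.

Since $G(X_m)\subseteq P(X_m)$, we have $\bigcap F_m=\bigcap G(X_m)$. The exact sequences of abelian groups $0\to J_m\to\pi_1(\Z X_m)\to G(X_m)\to0$ yield an exact sequence
\[\lim\pi_1(\Z X_m)\to\bigcap_mG(X_m)\xto{g_\infty}{\lim}^1J_m.\]
The space $Map(X,X)$ is weakly equivalent to the limit of the tower of fibrations $Map(X,X_m)$. By the Milnor sequence \cite[IX.3.1]{BK}, the map $\pi_1(\Z X)\to\lim\pi_1(\Z X_m)$ is onto. Hence $\ker(g_\infty)=G(X)$.

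The last assertion is clear if $X\simeq X_m$. Suppose that $\dim X\leq m$ and $x\in G(X_m)$. The composite of $x\vee\id:S^1\vee X\to X$ with $X\to X_m$ extends to $S^1\times X$. As $X\to X_m$ is $(m+1)$-connected and $\dim(S^1\times X)\leq m+1$, the extension lifts to $X$ relative to $S^1\vee X$. So $x\in G(X)$.
\end{proof}

\subsection{Relation to group cohomology}

\begin{Co}
Let $m\geq2$ and suppose that $\pi_i=0$ for $1<i<m$. Suppose also that either $\pi_i=0$ for $i>m$ or $\dim X\leq m$. Then
\[0\to G(X)\to P(X)\xto{g_m}\HH^m(\pi_1,\pi_m)\]
is exact. If $k$ is a normalised cocycle representing $k_m$, then $g_m(x)$ is represented, up to sign, by
\[(s_1,\dots,s_m)\mapsto\sum_{i=0}^m(-1)^ik(s_1,\dots,s_i,x,s_{i+1},\dots,s_m).\]
For the classifying space of any crossed module, $g_2$ agrees up to sign with the map $g$ of \cite{P}. Hence (\ref{old}) is exact without the freeness assumption.
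\end{Co}

\begin{proof}
Here $X_{m-1}=B\pi_1$, so $J_{m-1}=0$ and $I_m=0$. The map $\hat\alpha$ is induced by the homomorphism $\ZZ\times\pi_1\to\pi_1$, $(j,s)\mapsto x^js$. The formula is the Eilenberg--Zilber shuffle formula for this map. (For $m=2$ it is the transgression familiar from twisted Drinfeld doubles \cite{W}.)

Let $\partial:\M\to\N$ be a crossed module. Choose a normalised section $s\mapsto\bar s$ of $\N\to\pi_1$ and a normalised function $c$ with $\bar s\,\bar t=\partial c(s,t)\,\overline{st}$. Up to sign, $k_2$ is represented by the cocycle $k$ defined by
\begin{equation}\label{kinv}
{}^{\bar r}c(s,t)\,c(r,st)=k(r,s,t)\,c(r,s)\,c(rs,t).
\end{equation}
For $x\in P(X)$ put $\beta(s)=c(x,s)c(s,x)\1$, so that $\partial\beta(s)=[\bar x,\bar s]$. The class $g(x)$ of \cite[Section 3.3]{P} is represented by
\begin{align*}
\theta(s,t)&=\beta(s)\,{}^{\bar s}\beta(t)\,\big({}^{\bar x}c(s,t)\,\beta(st)\,c(s,t)\1\big)\1\\
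&=c(x,s)\,c(s,x)\1\,{}^{\bar s}c(x,t)\,\big({}^{\bar s}c(t,x)\1c(s,t)\,c(st,x)\big)\big({}^{\bar x}c(s,t)\,c(x,st)\big)\1.
\end{align*}
Apply (\ref{kinv}) to the triples $(s,t,x)$, $(s,x,t)$ and $(x,s,t)$ in turn. Since $x$ and the values of $k$ are central, we obtain $\theta(s,t)=k(x,s,t)\1k(s,x,t)k(s,t,x)\1$.
\end{proof}

\subsection{Proof of Theorem \ref{real}}
We first construct spaces in which a single obstruction is non-zero. The case $m=\infty$ adapts the universal phantom map of Gray and McGibbon \cite{GM}.

\begin{Le}\label{block}
Let $Q$ be an abelian group and $3\leq m\leq\infty$. There is a connected space $U$ with $\pi_1(U)=Q$ and $\pi_i(U)=0$ for $i>m$ such that
\begin{enumerate}[leftmargin=*]
\item[i)] the map $U\to BQ$ has a section;
\item[ii)] $P(U)=Q$, and $G(U_j)=Q$ for all $j<m$;
\item[iii)] no non-trivial deck transformation of the universal cover $\widetilde U$ is homotopic to the identity.
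\end{enumerate}
\end{Le}

\begin{proof}
Take $B=BQ$ to be a topological abelian group, and represent each $x\in Q$ by a loop $x:S^1\to B$. We shall choose a simply connected pointed complex $S$, a $2$-connected infinite loop space $L$ and a map $\theta:B\wedge S\to L$. Let $U$ be the homotopy fibre of the composite $B\times S\to B\wedge S\to L$. Then $\pi_1(U)=Q$, and i) holds because the composite is constant on $B\times *$.

The fibre of $U\to B$ is $S\times\Omega L\simeq\widetilde U$. The monodromy along $x$ is
\begin{equation}\label{shear}
(s,l)\mapsto(s,\theta_x(s)^{\pm1}\cdot l),
\end{equation}
where $\theta_x:S\to\Omega L$ is adjoint to $\theta\circ(x\wedge1):\Sigma S\to L$. So iii) holds provided that $\theta\circ(x\wedge1)$ is essential for all $x\ne0$.

\emph{The case $m<\infty$.} Put $M=\ZZ[1/2]\oplus\ZZ[1/3]$ and choose an exact sequence
\[0\to N\to N'\to Q\otimes M\to0\]
with $N'$ free abelian. Let $S=K(M,m-1)$ and $L=K(N,m+1)$. Since $\HH_m(B\wedge S)=Q\otimes M$, this extension defines a class
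\[\theta\in{\sf Ext}(Q\otimes M,N)\subseteq\HH^{m+1}(B\wedge S,N).\]
The section $U_{m-1}=B\times S$ is a topological group, so its Gottlieb group is $Q$. The map $\theta_x:K(M,m-1)\to K(N,m)$ is zero on homotopy groups, so (\ref{shear}) induces the identity on them. This proves ii).

Suppose that $\theta\circ(x\wedge1)$ is null. By naturality of the universal coefficient sequence, the map $M\to Q\otimes M$, $a\mapsto x\otimes a$, lifts to $N'$. As $Hom(M,N')=0$, it vanishes. Thus $x$ is killed by a power of $2$ and by a power of $3$, and so $x=0$.

\emph{The case $m=\infty$.} Let $S={\mathbb C}P^\infty$, and let $R=(S^1\times B)_+\wedge S$, with skeleta $R^{(j)}$. For $y\in Q$ define
\[\mu_y:R\to B\wedge S,\qquad\mu_y(t,b,s)=(y(t)+b,s),\]
where $0\in Q$ is represented by the constant loop. Form the cofibre sequence of spectra
\[\bigvee_{y\in Q,\ j\geq4}\Sigma^\infty R^{(j)}\xto{\ \nu\ }\Sigma^\infty(B\wedge S)\to\Lambda,\]
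in which $\nu$ is the restriction of $\Sigma^\infty\mu_y-\Sigma^\infty\mu_0$ on the summand $(y,j)$. The spectrum $\Lambda$ is $2$-connected. Put $L=\Omega^\infty\Lambda$, and let $\theta$ be adjoint to the second map.

The maps $\theta\mu_y$ and $\theta\mu_0$ are homotopic on every skeleton. Hence they become homotopic in every Postnikov section $L_{j+1}$. Let $U'$ be the homotopy fibre of $B\times S\to L_{j+1}$, so that $U'_j\simeq U_j$. By part i) of Lemma \ref{lift}, the loop of translations $(b,s)\mapsto(y(t)+b,s)$ lifts to a loop in $\Z U'$. Thus $y\in G(U')\subseteq G(U_j)$. This holds for all $y$ and $j$, which proves ii).

Suppose that $\theta\circ(x\wedge1)$ is null. Then $\Sigma^\infty(x\wedge1)$ is homotopic to $\nu\lambda$ for some map $\lambda$ from $\Sigma^\infty\Sigma S$ to the wedge. We have $\HH_3(R^{(j)})=\HH_1(S^1\times B)=\ZZ\oplus Q$ and $\HH_3(B\wedge S)=Q$. On the summand $(y,j)$ the map $\nu_*$ is $(a,b)\mapsto ay$. Let $(a_{y,j},b_{y,j})$ be the components of the image under $\lambda_*$ of the generator of $\HH_3(\Sigma S)$. Almost all of them vanish, and
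\[x=\sum a_{y,j}\,y.\]

Fix $(y,j)$. Compose $\lambda$ with the projection to this summand and with the map $R^{(j)}\to S^1\wedge S$ which forgets $B$. The result is a stable self-map $f$ of $\Sigma{\mathbb C}P^\infty$. It has degree $a_{y,j}$ on $\HH_3$ and is zero in cohomology above degree $j$. Let $p$ be a prime and let $c$ generate $\HH^2({\mathbb C}P^\infty,\ZZ/p)$. Each $c^{p^r}$ is obtained from $c$ by a Steenrod operation, so $f^*$ multiplies its suspension by $a_{y,j}$. Taking $r$ large shows that $p$ divides $a_{y,j}$. As $p$ is arbitrary, $a_{y,j}=0$. Hence $x=0$.
\end{proof}

To combine these spaces we work with Kan complexes with a $\pi$-action. Their homotopy category is formed by inverting the equivariant maps which are weak equivalences. A central element $x\in\pi$ gives an equivariant self-map of each such complex $V$. We call $x$ \emph{inert} on $V$ if this map is the identity in the homotopy category.

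Let $V$ be simply connected and $X=E\pi\times_\pi V$. Loops in $\Z X$ correspond to equivariant homotopies of the free $\pi$-complex $\widetilde X=E\pi\times V$ from the identity to a deck transformation; compare \cite{G1}. Therefore
\begin{equation}\label{inert}
G(E\pi\times_\pi V)=\{x\in\pi\mid x\text{ is central and inert on }V\}.
\end{equation}
Inertness passes to retracts in the homotopy category. It also passes to arbitrary products, since a product of Kan complexes is a product in that category.

\begin{proof}[Proof of Theorem \ref{real}]
Let $C$ be the centre of $\pi$. For $3\leq m\leq\infty$, let $U^m$ be the space of Lemma \ref{block} for $Q=C/A_m$. Regard its universal cover as a Kan complex with a $C$-action and form the coinduced $\pi$-complex
\[V^m=Map_C(\pi,\widetilde U^m).\]
As $C$ is central, $V^m$ is a product of copies of $\widetilde U^m$ on which $C$ acts diagonally. Coinduction preserves weak equivalences of Kan complexes and sends the self-map $x\in C$ to the self-map $x$. So it preserves inertness, as does restriction along $C\to C/A_m$. Put
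\[V^2=\widetilde Y,\qquad V=\prod_{2\leq m\leq\infty}V^m,\qquad X=|E\pi\times_\pi V|.\]
Then $V$ is simply connected and $\pi_1(X)=\pi$. By part ii) of Lemma \ref{block}, $C$ acts trivially on the homotopy groups of $V^m$ for $m\geq3$. Hence $P(X)=P(Y)$.

Model Postnikov sections by coskeleta, which commute with products and coinduction, and let the subscript $\infty$ mean no truncation. Then $X_j\simeq E\pi\times_\pi V_j$ with $V_j=\prod_mV^m_j$. We must show that $G(X_j)=A_j$ for $2\leq j\leq\infty$.

Let $x\in A_j$. It is inert on $V^2_j\simeq\widetilde Y$, because $A_j\subseteq G(Y)$. For $3\leq m\leq j$ it acts as the identity on $V^m_j$, because $A_j\subseteq A_m$. For $m>j$ it is inert on $V^m_j$ by part ii) of Lemma \ref{block} and (\ref{inert}). So it is inert on $V_j$, and $x\in G(X_j)$.

Conversely, let $x\in G(X_j)$. Suppose first that $j=2$. By part i) of Lemma \ref{block}, each $V^m$ with $m\geq3$ receives a map from the point in the homotopy category. Hence $\widetilde Y$ is a retract of $V_2$, and $x\in G(Y)=A_2$.

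Now suppose that $j\geq3$. The self-map $x$ of $V_j$ is homotopic to the identity, and so is the map it induces on a factor $\widetilde U^j_j\simeq\widetilde U^j$. By part iii) of Lemma \ref{block}, the image of $x$ in $C/A_j$ is trivial. Thus $x\in A_j$.
\end{proof}

\end{document}
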